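\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\wT}{\widetilde T}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Sample eigenvalues of an arbitrary population]{Limit theorems for the
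sample eigenvalues of an arbitrary population under a finite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bai and Yao found the almost sure limits of the sample eigenvalues generated by
finitely many spikes. They assumed a bounded population with a limiting spectrum,
a dimension proportional to the sample size, and a finite fourth moment. In this
paper the population and the dimension are arbitrary and the variables have only
a finite variance. We show that the ordered sample eigenvalues are uniformly
close, in a relative sense, to the Mar\v{c}enko--Pastur quantiles of an explicit
effective population, in which the large entries act as additional spikes. We
determine exactly when the true population may be used instead. We also obtain
the optimal uniform rate $\sqrt{\log n/n}$ for Gaussian variables and, up to
logarithms, for sub-Gaussian variables when the dimension is $O(n)$.
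\end{abstract}

\maketitle

\section{Introduction}

Let $(w_{ij})$ be a double array of i.i.d.\ real or complex variables with mean
zero and variance one, and let $X=n^{-1/2}(w_{ij})_{i\le p,\,j\le n}$. Given a
nonrandom $p\times p$ matrix $T\ge0$, consider the sample covariance matrix
$S_n=T^{1/2}XX^*T^{1/2}$. We ask where its $k$-th largest eigenvalue $\la_k$ lies.

In Johnstone's spiked model \cite{Joh}, $T$ is a finite-rank perturbation of the
identity, and the answer was found in \cite{BBP,BaikS}. Bai and Yao \cite{BY}
replaced the identity by a general base population. They assume that
$\E|w_{11}|^4<\infty$, that $p/n\to y$, and that $T$ is bounded and block
diagonal with a limiting spectral distribution $H$. Apart from finitely many
spikes, the eigenvalues of $T$ must approach the support $\Gamma_H$ of $H$. Their
main result, Theorem 4.1 of \cite{BY}, states that a spike $\al$ with
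$\psi'(\al)>0$ (a \emph{distant} spike) sends the sample eigenvalues of the same
ranks almost surely to
\[
\psi(\al)=\al+y\al\int\frac{t}{\al-t}\,dH(t).
\]
The proof rests on the exact separation theorem of Bai and Silverstein \cite{BS99}.

These assumptions have since been relaxed in several directions. The block
structure is removed in \cite{JB,ZZPZ}, which also give fluctuations, and
divergent spikes are treated in \cite{CHP}. Local laws \cite{KY,FMPW} locate
eigenvalues very precisely, and \cite{Ding,Seo} apply such laws to spikes, the
latter with $p$ a power of $n$. This approach needs high moments and a bounded
base population, and its rigidity estimates need regularity of the spectrum. For
general $T$ there are relative bounds on $\la_k$ \cite{JW,BSh}, but they are
centered at the population eigenvalues and do not identify the limit when $p$ is
comparable to $n$. The theory of \cite{BBvH,BvH} covers very general matrices. It
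controls the spectrum as a set and its global distribution, rather than the
eigenvalue of a given rank. Without a fourth moment, the closest results concern
$T=I$. Tikhomirov \cite{Tik} proved that the smallest eigenvalue converges under
a finite variance. Han \cite{Han} found the law of the largest one for tails of
order $x^{-4}$, where a large entry acts as a spike, as predicted in \cite{BBPo}.

We drop all assumptions on $p$ and $T$, and all moments beyond the second.
Theorem~\ref{thm:main} locates every sample eigenvalue by the quantiles attached
to $\wT=T^{1/2}(I+BB^*)T^{1/2}$, where $B$ holds the large entries of $X$.
Theorem~\ref{thm:iff} gives necessary and sufficient conditions for replacing
$\wT$ by $T$. As a consequence, the theorem of Bai and Yao extends to $o(n)$
spikes of any size in any dimension. In their own model it needs only a finite
variance for spikes below $\Gamma_H$. Theorem~\ref{thm:rate} gives rates that are
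uniform in $T$. We do not study fluctuations, and for regular populations the
local laws remain more precise than our rates.

Our main tool is a smooth version of the $k$-th eigenvalue, namely the chemical
potential of Fermi--Dirac statistics. We apply to it the Bernoulli interpolation
of \cite{KY}, and a Gaussian interpolation between systems of different sizes in
the spirit of \cite{GT,BBvH}. The idea of confining heavy tails to a small part
of the matrix appears in \cite{Tik,RebV}.

The model is described in \S\ref{sec:model} and known results are recalled in
\S\ref{sec:known}. Almost sure convergence is studied in \S\ref{sec:as} and rates
in \S\ref{sec:rate}. The lemmas are collected in \S\ref{sec:lemmas}. Nothing in
the last two sections depends on \S\ref{sec:as}.

\section{The model and its effective population}\label{sec:model}

We make only the following assumptions.
\begin{enumerate}
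\item[(a)] The $w_{ij}$ are i.i.d.\ copies of a variable $w$ with $\E w=0$ and
$\E|w|^2=1$.
\item[(b)] $p=p(n)\ge1$, and $T=T_n$ is a nonrandom nonnegative definite
$p\times p$ matrix.
\end{enumerate}
Let $t_1\ge t_2\ge\cdots$ be the eigenvalues of $T$, with $t_j=0$ for $j>p$. For a
$p\times n$ matrix $Y$, let $\la_1(Y)\ge\dots\ge\la_n(Y)$ be the eigenvalues of
$Y^*TY$. Thus $\la_k=\la_k(X)$. Let $F_T$ be the Mar\v{c}enko--Pastur (M.P.)
distribution on $[0,\infty)$ whose Stieltjes transform $m(z)$ solves
\[
z=-\frac1m+\frac1n\sum_j\frac{t_j}{1+t_jm}.
\]
Fix $\ep\in(0,1)$.

\begin{defi}
Put $\ga_k(T)=\inf\{x\ge0: F_T((x,\infty))<(k-\frac12)/n\}$ and
$\tau(T)=t_{\lfloor(1-\ep)n\rfloor}$. For any nonnegative definite $T'$, the
\emph{deviation} of the sample eigenvalues from $T'$ is
\[
D_n(T')=\max_{k\le n}\frac{|\la_k-\ga_k(T')|}{\ga_k(T')+\tau(T')}\qquad(0/0=0).
\]
\end{defi}

By \eqref{eq:lower} below, $D_n$ controls the relative error $|\la_k/\ga_k-1|$ for
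all $k\le(1-\ep)n$ with $\ga_k>0$. The term $\tau$ matters only for the remaining
ranks. Some such term is needed, because $\la_n/\ga_n$ does not concentrate for a
square Gaussian matrix.

\begin{defi}
Let $b_{ij}=w_{ij}\one(|w_{ij}|>n^{2/5})-\E\, w\one(|w|>n^{2/5})$ and
$B=n^{-1/2}(b_{ij})_{i\le p,\,j\le n}$. The \emph{effective population} is
\[
\wT=T^{1/2}(I+BB^*)T^{1/2}.
\]
\end{defi}

A statement holds \emph{with high probability} (w.h.p.) if, for each $q>0$, it
holds with probability at least $1-n^{-q}$ for $n\ge n_0$. The constants
$C,c,n_0$ may depend on $\ep$ and $q$, but never on $p$, $T$ or $k$. Since our
probability bounds are uniform in $T$, and $\ga_k$ is continuous in $T$, we may
prove them for invertible $T$. We may also take $k\le\min(n,p)$, as
$\la_k=\ga_k=0$ otherwise. Then $\ga_k+\tau>0$.

To compare $\la_k(Y)$ with a level $x>0$, put
\[
L=xT^{-1},\qquad J_x=(I+L)^{-1}=T(T+x)^{-1}.
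\]
Let $M$ be either $I$ or $J_x^{1/3}$, and define
\[
\cH(Y)=\begin{pmatrix}-MLM&MY\\Y^*M&-I\end{pmatrix}.
\]
Let $h_1(Y)\ge h_2(Y)\ge\cdots$ be the eigenvalues of $\cH(Y)$. Define $d_k(Y)$ by
letting $\sqrt{1+d_k(Y)}$ be the $k$-th singular value of $J_x^{1/2}[Y,\,I]$. Write
$n_+$ for the number of positive eigenvalues. Sylvester's law of inertia and a
Schur complement give, for $|v|\le1/2$,
\begin{equation}\label{eq:inertia}
\begin{aligned}
\la_k(Y)>x&\iff n_+(YY^*-L)\ge k,\\
d_k(Y)>v&\iff n_+\big(YY^*-L-v(I+L)\big)\ge k,\\
h_k(Y)>v&\iff n_+\big(YY^*-L-v[L+(1+v)M^{-2}]\big)\ge k.
\end{aligned}
\end{equation}
In particular, $\la_k(Y)>x$, $d_k(Y)>0$ and $h_k(Y)>0$ are equivalent.

For $0<\theta\le1$ let $\Delta=\theta(\ga_k+\tau)$. The \emph{test points} are
$x^+=\ga_k+\Delta$ and, only when $\ga_k\ge2\Delta$, $x^-=\ga_k-\Delta$. If
$\mp d_k(Y)>0$, or $\mp h_k(Y)>0$, at the test points $x^\pm$, then
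\begin{equation}\label{eq:test}
|\la_k(Y)-\ga_k|\le2\theta(\ga_k+\tau).
\end{equation}

\section{Known results on large sample covariance matrices}\label{sec:known}

Throughout, $G$ denotes a matrix with $n$ columns and i.i.d.\ circular complex
Gaussian entries of variance $1/n$.

\subsection{Mar\v{c}enko--Pastur distributions}
Fix $n$ and $T$, and take $mn$ Gaussian observations from the population
$T\otimes I_m$. As $m\to\infty$, the spectral distribution of their
$mn\times mn$ Gram matrix tends to $F_T$ \cite{Sil95}. It follows that $\ga_k(T)$
is homogeneous and continuous in $T$, and nondecreasing in each $t_j$. Comparison
with $t_k$ times a projection of rank $k$ gives
\begin{equation}\label{eq:lower}
\ga_k\ge(1-\sqrt{k/n})^2\,t_k\ge\ep^2\tau/4,\qquad k\le(1-\ep)n.
\end{equation}
Let $\psi_T(\al)=\al+\frac\al n\sum_j t_j/(\al-t_j)$, so that
$\psi_T'(\al)=1-\frac1n\sum_jt_j^2/(\al-t_j)^2$. The first assertion below is from
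\cite{SC}. The second is the theorem of \cite{BS99} applied to $T\otimes I_m$.

\begin{prop}\label{prop:sep}
Suppose that $\al\ne0$ is not an eigenvalue of $T$ and $\psi_T'(\al)>0$. Then
$\psi_T(\al)$ lies outside the support of $F_T$. If moreover $\al>0$ and
$\nu=\#\{j:t_j>\al\}$, then $F_T((\psi_T(\al),\infty))=\nu/n$. Hence
$\ga_{\nu+1}\le\psi_T(\al)\le\ga_\nu$, where $\ga_0=\infty$.
\end{prop}

The function $\psi_T$ is concave on $(-\infty,0)$ and tends to $-\infty$ at
$-\infty$. So the support of $F_T$ lies to the right of
$\psi_T(-x)=x(\tr J_x/n-1)$ for every $x>0$. Therefore
\begin{equation}\label{eq:trace}
\tr J_x\le3n
\end{equation}
for all $x\ge\ga_n/2$, and in particular at all test points. Taking $\al=4$ in
Proposition~\ref{prop:sep} gives
\begin{equation}\label{eq:top}
\ga_1(T)\le8\quad\text{if }\|T\|\le1\text{ and }\tr T\le3n.
\end{equation}

\subsection{Gaussian matrices and quadratic forms}\label{ssec:gauss}
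We use Gaussian concentration and the following standard bounds, which hold
w.h.p.\ \cite{BSbook,DS,Ver}. For nonrandom $A$,
$\|AG\|\le C(\|A\|+\|A\|_{\HS}/\sqrt n)$. Let $G$ have $r$ rows. If
$r\le(1-\ep)n$, then $GG^*\ge cI$. If $r\le\de^2n$ with $\de\le1$ fixed, then
$\|GG^*-I\|\le C\de$. Finally, let $\sqrt n\,\mathbf x$ have independent centered
sub-Gaussian entries of variance one. The Hoeffding and Hanson--Wright
inequalities give, for nonrandom $v$ and $A$,
\begin{equation}\label{eq:HW}
|v^*\mathbf x|\le\frac{C\log n}{\sqrt n}\|v\|,\qquad
\Big|\mathbf x^*A\mathbf x-\frac{\tr A}n\Big|\le\frac{C\log n}n\|A\|_{\HS}.
\end{equation}

\section{Almost sure convergence of the sample eigenvalues}\label{sec:as}

\begin{thm}\label{thm:main}
Under conditions (a) and (b), $D_n(\wT)\to0$ almost surely. More precisely, for
each $\theta>0$ we have $D_n(\wT)\le\theta$ w.h.p., where $n_0$ depends on $\theta$
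and on the law of $w$, but not on $p$ or $T$.
\end{thm}

Let $x_*=\inf\{x>0:\tr J_x\le3n\}$ and $J=J_{x_*}$, with $J_0=I$. Write
$\|Y\|_*=\|J^{1/2}Y\|$. We have $\|J\|\le1$ and $\tr J\le3n$, and $J_x\le J$
whenever \eqref{eq:trace} holds. We first treat a nonrandom matrix $B$.

\begin{prop}\label{prop:red}
For each $\theta\in(0,1]$ there is $\de>0$ with the following property. Let $B$ be
a nonrandom $p\times n$ matrix such that $J^{1/2}B$ has at most $\de^2n$ singular
values above $\de$. Let $\tilde\ga_k$ and $\tilde\tau$ refer to
$\wT=T^{1/2}(I+BB^*)T^{1/2}$. Let $\sqrt nA$ have i.i.d.\ centered entries of
variance one, bounded by $3n^{2/5}$. Then w.h.p.\ every $Y$ with
$\|Y-A-B\|_*\le\de$ satisfies
$|\la_k(Y)-\tilde\ga_k|\le2\theta(\tilde\ga_k+\tilde\tau)$ for all $k$.
\end{prop}

\begin{proof}
Fix $k$ and a test point $x=x^\pm$ of $\wT$. The quantities $L,J_x,d_k,h_k$ are
still formed with $T$, and we take $M=J_x^{1/3}$. As $T\le\wT$, the bound
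\eqref{eq:trace} for $\wT$ implies the same bound for $T$.

Let $N=I+BB^*$ and $Y'=G+BG'$, where $G'$ is an independent $n\times n$ Gaussian
matrix of the same type as $G$. Then $G''=N^{-1/2}Y'$ has the law of $G$, and
$N^{1/2}TN^{1/2}$ has the spectrum of $\wT$. Apply Theorem~\ref{thm:rate}(i) and
Lemma~\ref{lem:reg} to this population and to $G''$. W.h.p.,
$|\la_k(Y')-\tilde\ga_k|\le\theta(\tilde\ga_k+\tilde\tau)/2$ and, after
conjugation by $N^{1/2}$,
\[
I+L\le N+L\le\kappa(1+\tilde\tau/x)(Y'Y'^*+L).
\]
Lemma~\ref{lem:margin} gives $\mp d_k(Y')\ge u$, where $u=\theta/(20\kappa)$.

Next we replace $BG'$ by $B$. Choose a projection $P=VV^*$ of rank at most
$\de^2n$, with $V^*V=I$ and $\|B(I-P)\|_*\le\de$. By polar decomposition,
$V^*G'=\Theta V^*O$, where $\Theta\ge0$ and $O$ is a unitary matrix depending only
on $G'$. W.h.p.\ $\|\Theta-I\|\le C\de$. Put $Q=(V\Theta V^*+I-P)O$ and
$G_1=GO^*$. Then $G_1$ has the law of $G$, $PQ=PG'$, $\|Q-O\|\le C\de$, and
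\[
(G_1+B)Q-Y'=G_1(Q-O)+B(I-P)(Q-G').
\]
W.h.p.\ the right side has $\|\cdot\|_*$-norm at most $C\de$. Multiplication by
$\diag(Q,I)$ changes singular values by a factor $1+O(\de)$. Hence
$\mp d_k(G_1+B)\ge u/2$ if $\de$ is small, and $\mp h_k(G_1+B)\ge u/6$ by
Lemma~\ref{lem:margin}.

By Lemmas~\ref{lem:gauss} and \ref{lem:lind}, both $h_k(G_1+B)$ and $h_k(A+B)$ are
w.h.p.\ within $o(1)$ of $\E h_k(G+B)$. So $\mp h_k(A+B)\ge u/7$, and
$\mp d_k(A+B)\ge u/21$. Since $\sqrt{1+d_k}$ is $1$-Lipschitz for $\|\cdot\|_*$, we
get $\mp d_k(Y)>0$ for small $\de$. A union bound over $k$ and \eqref{eq:test}
finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w'_{ij}=w_{ij}$ if $|w_{ij}|\le n^{2/5}$. Otherwise draw $w'_{ij}$
independently from the law of $w$ conditioned on $|w|\le n^{2/5}$. The $w'_{ij}$
are i.i.d.\ and independent of $B$, and $\E|w_{ij}-w'_{ij}|^2\to0$. Standardizing
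them gives variables $a_{ij}$ bounded by $3n^{2/5}$. Write
\begin{equation}\label{eq:dec}
X=A+B+E,\qquad A=n^{-1/2}(a_{ij}),\quad E=n^{-1/2}(e_{ij}).
\end{equation}
The $e_{ij}$ are i.i.d., centered, bounded by $5n^{2/5}$, and $\E|e_{11}|^2\to0$.

Let $\xi_{ij}$ be independent random signs multiplied by $n^{-1/20}$. Each of the
two arrays $(e_{ij}\pm\xi_{ij})$ is i.i.d.\ with variance
$v=\E|e_{11}|^2+n^{-1/10}\to0$, and is bounded by $6n^{9/20}\sqrt v$. Apply
Theorem~\ref{thm:rate}(ii) and \eqref{eq:top} to these arrays with the population
$J$, and average. This gives $\|E\|_*\le C\sqrt v$ w.h.p.

The columns $c_j$ of $J^{1/2}B$ are independent, with
$\E\|c_j\|^2\le3\E|b_{11}|^2\to0$. By Hoeffding's inequality,
$s=\sum_j\min(\|c_j\|^2,1)$ is $o(n)$ w.h.p. At most $s$ columns have norm above
one, and the others form a matrix whose squared Hilbert--Schmidt norm is at most
$s$. So $J^{1/2}B$ has at most $s+s/\de^2=o(n)$ singular values above $\de$. Now
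apply Proposition~\ref{prop:red} conditionally on $B$, and then the
Borel--Cantelli lemma.
\end{proof}

We next decide when the large entries can be ignored. The two conditions that
appear are those known for the largest eigenvalue when $T=I$ \cite{BSY,Sil89}.

\begin{thm}\label{thm:iff}
Assume (a).
\begin{enumerate}
\item $D_n(T_n)\to0$ in probability for every choice of $p(n)$ and $T_n$ if and
only if
\begin{equation}\label{eq:tail}
x^4\,\PP(|w|>x)\to0\qquad(x\to\infty).
\end{equation}
\item $D_n(T_n)\to0$ almost surely for every choice of $p(n)=O(n)$ and $T_n$ if
and only if $\E|w|^4<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
For necessity take $p=n$ and $T=I$. Then $\ga_1\le4$ and
$\la_1\ge\max_{i,j\le n}|w_{ij}|^2/n$. If \eqref{eq:tail} fails, this maximum
exceeds any fixed level with a probability that does not tend to zero. If
$\E|w|^4=\infty$, it is almost surely unbounded.

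(i) Assume \eqref{eq:tail}. By \eqref{eq:dec} and Proposition~\ref{prop:red} with
$0$ in place of $B$, it suffices to show that $\|B^*JB\|\to0$ in probability,
uniformly in $p$ and $T$. We have $v=\E|b_{11}|^2\le Cn^{-4/5}$. The off-diagonal
part of $B^*JB$ has expected squared Hilbert--Schmidt norm at most
$v^2\tr J^2\le3nv^2\to0$. The $j$-th diagonal entry is
$n^{-1}\sum_{a,a'}J_{aa'}\bar b_{aj}b_{a'j}$. Its part with $a\ne a'$ has second
moment at most $6v^2/n$, so is negligible uniformly in $j$. Its part with $a=a'$ is
at most $2\sum_ay_a+o(1)$, where
\[
y_a=J_{aa}|w_{aj}|^2\one(|w_{aj}|>n^{2/5})/n.
\]
By \eqref{eq:tail}, $\PP(y_a>s)\le o(1)J_{aa}^2/(ns)^2$ uniformly in $s>0$. Also
$\sum_a\E y_a\le Cn^{-4/5}$. Rosenthal's inequality for nonnegative variables gives
\[
\E\Big(\sum_a\min(y_a,1)\Big)^3\le C\sum_a\E\min(y_a,1)^3+C\Big(\sum_a\E y_a\Big)^3=o(1/n).
\]
Markov's inequality and a union bound over $j$ conclude.

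(ii) Let $\E|w|^4<\infty$ and $p=O(n)$. Almost surely,
$\max_{i\le p,\,j\le n}|w_{ij}|=o(\sqrt n)$. The probability that some row or
column has four entries above $n^{2/5}$ is $O(n^{-7/5})$, which is summable. The
centering contributes $O(\sqrt p\,n^{-6/5})$ to $\|B\|$. Hence $\|B\|\to0$ almost
surely. As $T\le\wT\le(1+\|B\|^2)T$, Theorem~\ref{thm:main} gives the claim.
\end{proof}

\subsection{Case of generalized spikes}
The quantiles $\ga_k$ describe distant spikes, close spikes and the bulk at once.
For distant spikes they can be computed. Split the eigenvalues of $T$ in any way
into at most $M_n=o(n)$ \emph{spikes} and \emph{base eigenvalues} $\beta_j$, and put
\[
\psi_n(\al)=\al+\frac\al n\sum_j\frac{\beta_j}{\al-\beta_j}.
\]
Fix $c_1\in(0,1)$. Let $\mathcal K_n$ be the set of ranks $k$ such that $t_k>0$ is a
spike, $|\beta_j-t_k|\ge c_1t_k$ for all $j$, and $\psi_n'(t_k)\ge c_1$. The spikes
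need not be bounded or separated from one another.

\begin{cor}\label{cor:spikes}
We have $\max_{k\in\mathcal K_n}|\ga_k/\psi_n(t_k)-1|\to0$. Consequently
\[
\max_{k\in\mathcal K_n}\big|\la_k/\psi_n(t_k)-1\big|\to0
\]
in probability under \eqref{eq:tail}, and almost surely if $\E|w|^4<\infty$ and
$p=O(n)$.
\end{cor}

\begin{proof}
Each $\beta_j>t_k$ has $\beta_j/(\beta_j-t_k)>1$. Hence
$\psi_n(t_k)\ge t_k\psi_n'(t_k)\ge c_1t_k$ and $k\le(1-c_1)n+M_n$, so
\eqref{eq:lower} applies with $\ep=c_1/2$. Let $\de=((M_n+1)/n)^{1/4}$. For large
$n$ we have $c_1/2\le\psi_n'\le1$ on $[(1-\de)t_k,(1+\de)t_k]$.

Raise the spikes lying in $(t_k,(1+2\de)t_k)$ to $(1+2\de)t_k$, and call the new
population $T'$. Every spike of $T'$ is at distance at least $\de t_k$ from
$\al=(1+\de)t_k$. So $\psi_{T'}'(\al)=\psi_n'(\al)+O(\de^2)>0$ and
$\psi_{T'}(\al)=\psi_n(t_k)+O(\de t_k)$. Fewer than $k$ eigenvalues of $T'$ exceed
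$\al$. By Proposition~\ref{prop:sep},
$\ga_k(T)\le\ga_k(T')\le\psi_n(t_k)+O(\de t_k)$. For the lower bound, lower the
spikes in $((1-2\de)t_k,t_k)$ to $(1-2\de)t_k$ and take $\al=(1-\de)t_k$. The
second assertion follows from Theorem~\ref{thm:iff}.
\end{proof}

\subsection{Moment conditions in the model of Bai and Yao}
In this model $T=\diag(\Sigma,V_p)$, where $\Sigma$ is a fixed positive definite
matrix whose eigenvalues lie outside $\Gamma_H$. Moreover $p/n\to y\in(0,\infty)$,
$\|T\|$ is bounded, the spectral distribution of $T$ tends to $H$, and the distance
from the eigenvalues of $V_p$ to $\Gamma_H$ tends to zero uniformly.

\begin{cor}\label{cor:BY}
Assume (a). Let $\al$ be an eigenvalue of $\Sigma$ with $\psi'(\al)>0$, whose ranks
in $T$ are $\nu+1,\dots,\nu+r$.
\begin{enumerate}
\item If $\al<\min\Gamma_H$, then $\la_{\nu+1},\dots,\la_{\nu+r}\to\psi(\al)$ almost
surely, with no further moment condition.
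\item If $H((0,\al))>0$ and $T$ is diagonal, this convergence holds almost surely if
and only if $\E|w|^4<\infty$, and in probability if and only if \eqref{eq:tail} holds.
\end{enumerate}
\end{cor}

\begin{proof}
(i) By the strong law of large numbers, almost surely $\tr(\wT-T)=o(n)$ and the
upper left block of $\wT$ tends to $\Sigma$. Since $\wT\ge T$, the spectral
distribution of $\wT$ tends to $H$. By interlacing, the smallest eigenvalues of
$\wT$ tend to the eigenvalues of $\Sigma$ below $\min\Gamma_H$, and all the others
are at least $\min\Gamma_H-o(1)$. Apply the first assertion of
Corollary~\ref{cor:spikes} to $\wT$, with these others as base, and then
Theorem~\ref{thm:main}.

(ii) Sufficiency follows from Corollary~\ref{cor:spikes}. For necessity, fix
$\al'>\al$ such that $(\al,\al']$ avoids $\Gamma_H$ and the spectrum of $\Sigma$, and
$\psi'>0$ there. The set $I_n=\{a:c\le T_{aa}\le\al\}$ has at least $cn$ elements.
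For a large constant $\ell$, let $\mathcal E_j$ be the event that some $a\in I_n$ has
$|w_{aj}|^2>\ell n$ and $\sum_{i\le p,\,i\ne a}|w_{ij}|^2\le2p$. Different $a$ give
disjoint events, so $\PP(\mathcal E_j)\ge cn\,\PP(|w|^2>\ell n)/2$.

On $\mathcal E_j$, the $j$-th column $b$ of $B$ satisfies
$b^*T(\al'-T)^{-1}b\ge c\ell-C>1$. Thus $T+T^{1/2}bb^*T^{1/2}$, and hence $\wT$, has
at least $\nu+1$ eigenvalues above $\al'$. The ordered eigenvalues of $\wT$ then
dominate those of $T$ with one copy of $\al$ raised to $\al'$.
Corollary~\ref{cor:spikes} gives
\[
\ga_{\nu+1}(\wT)\ge\psi(\al')-o(1),\qquad\text{where }\psi(\al')>\psi(\al).
\]
The union of the $\mathcal E_j$ over $n/2<j\le n$ has probability at least
$c\min(1,n^2\PP(|w|^2>\ell n))$. This does not tend to zero if \eqref{eq:tail} fails.
Along $n=2^l$ these unions are independent, and their probabilities have a divergent
sum if $\E|w|^4=\infty$. Theorem~\ref{thm:main} now rules out the corresponding mode
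of convergence.
\end{proof}

\section{Rates of convergence}\label{sec:rate}

\begin{thm}\label{thm:rate}
Assume (a) and (b). The following bounds hold w.h.p.
\begin{enumerate}
\item If $w$ is a real or complex Gaussian variable, then
$D_n(T)\le C\sqrt{\log n/n}$.
\item Let the law of $w$, which may depend on $n$, satisfy
\begin{equation}\label{eq:K}
\E|w|^3e^{|w|/K}\le3K,\qquad1\le K\le n^{0.49}.
\end{equation}
This is the case if $|w|\le K$. Then $D_n(T)\le C(Kn^{-1/2}\log^2n)^{1/3}$.
\item If $w$ is sub-Gaussian and $p\le C_0n$, then for all $k\le(1-\ep)n$,
\[
|\la_k-\ga_k|\le n^{-1/2}(\log n)^{c_0}\,\ga_k.
\]
Here $c_0$ is an absolute constant, and $n_0$ also depends on $C_0$ and on the
sub-Gaussian norm of $w$.
\end{enumerate}
\end{thm}

\begin{proof}
We claim that at the test points $x^\pm$, for either choice of $M$,
\begin{equation}\label{eq:mean}
\mp\E h_k(G)\ge\frac\theta{60\kappa}-C\sqrt{\log n/n}.
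\end{equation}
Keep $x$ fixed and consider the Gaussian model with population $T\otimes I_{2^m}$
and $2^mn$ observations. Mark its quantities with a superscript $(m)$. Let
$k_m=\lceil2^ms\rceil$, where $s=k-1/4$ for $x^+$ and $s=k-3/4$ for $x^-$. Then
$k_0=k$ and $k_{m+1}\in\{2k_m-1,2k_m\}$. Condition \eqref{eq:trace} is preserved.
Summing Lemma~\ref{lem:gauss}(ii) over the successive doublings gives
\[
|\E h_k(G)-\E h^{(m)}_{k_m}|\le C\sqrt{\log n/n}\quad\text{for all }m.
\]
As $m\to\infty$ the spectral distribution tends to $F_T$. So, with probability
tending to one, $\la^{(m)}_{k_m}\le\ga_k+\Delta/2$ in the case of $x^+$, and
$\la^{(m)}_{k_m}\ge\ga_k-\Delta/2$ in the case of $x^-$. Lemmas~\ref{lem:margin} and
\ref{lem:reg} give $\mp h^{(m)}_{k_m}\ge\theta/(60\kappa)$ with probability tending to
one. The variance of $h^{(m)}_{k_m}$ tends to zero by Gaussian concentration, and
\eqref{eq:mean} follows.

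Suppose now that $|h_k(X)-\E h_k(G)|\le\de$ w.h.p.\ at the test points, where
$\sqrt{\log n/n}\le\de=o(1)$ and $\theta$ is a large multiple of $\de$. Then
\eqref{eq:mean} gives $\mp h_k(X)>0$, and \eqref{eq:test} holds. The required bound
is Lemma~\ref{lem:gauss}(i) in case (i), and Lemma~\ref{lem:lind} in case (ii). In
case (iii) it is Lemma~\ref{lem:sharp}, whose proof uses (ii), and we conclude with
\eqref{eq:lower}.
\end{proof}

The rate in (i) is optimal, whatever the deterministic centering. Take real Gaussian
variables, $p=\lfloor n/2\rfloor$ and $t_j=\omega^{-j}$, and let $\omega\to\infty$ for
fixed $n$. Then $\la_k/t_k$ tends to the squared distance from the $k$-th row of $X$
to the span of the preceding rows. These limits are independent, with laws
$\chi^2_{n-k+1}/n$. With probability tending to one, one of them is at least
$c\sqrt{\log n/n}$ away from its proposed center. Hence (iii) is optimal up to the
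power of the logarithm. For non-Gaussian variables and $p/n\to\infty$ we prove only
(ii), which we do not expect to be sharp.

\section{Lemmas}\label{sec:lemmas}

In this section $x$ satisfies \eqref{eq:trace} and $k\le\min(n,p)$.

\begin{lemma}\label{lem:margin}
For $0<u\le1/10$, $\pm d_k\ge3u$ implies $\pm h_k\ge u$, and $\pm h_k\ge3u$ implies
$\pm d_k\ge u$.

Moreover, let $x=x^\pm$ be the test points formed from numbers $\ga,\tau\ge0$, with
$\Delta=\theta(\ga+\tau)>0$. Suppose that, for some $\kappa\ge1$,
\begin{equation}\label{eq:reg}
I+L\le\kappa(1+\tau/x)(YY^*+L).
\end{equation}
If $\pm(x-\la_k(Y))\ge\Delta/2$, then $\mp d_k(Y)\ge\theta/(20\kappa)$.
\end{lemma}

\begin{proof}
Since $I\le M^{-2}\le I+L$, the matrix $L+(1+v)M^{-2}$ lies between $\frac12(I+L)$ and
$\frac52(I+L)$ for $|v|\le1/2$. The first assertion follows from \eqref{eq:inertia}.

For the second, let $u=\theta/(20\kappa)$ and $s=u\kappa(1+\tau/x)$. Then
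$sx\le\Delta/10\le x/10$, and \eqref{eq:reg} gives
\begin{align*}
YY^*-L-u(I+L)&\ge(1-s)YY^*-(1+s)L,\\
YY^*-L+u(I+L)&\le(1+s)YY^*-(1-s)L.
\end{align*}
By \eqref{eq:inertia}, $\la_k(Y)>(1+3s)x$ implies $d_k>u$, and $\la_k(Y)\le(1-2s)x$
implies $d_k\le-u$.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $\mathcal S$ be the span of the eigenvectors of $T$ with eigenvalues above $\tau$.
If $\|J_x^{1/2}Y\|\le C$, and $\|Y^*v\|\ge c\|v\|$ on $\mathcal S$, then \eqref{eq:reg}
holds with $\kappa=\kappa(c,C)$. In particular, if $\dim\mathcal S\le(1-\ep)n$, it holds
w.h.p.\ for $Y=G$, with a constant $\kappa$ that we fix throughout the paper.
\end{lemma}

\begin{proof}
Write $v=v_1+v_2$ with $v_1\in\mathcal S$ and $v_2\perp\mathcal S$. Let
$q=(1+\tau/x)\,v^*(YY^*+L)v$. Since $\|v_2\|^2\le(\tau/x)v^*Lv$, we have
$v_2^*(I+L)v_2\le q$, and so $\|Y^*v_2\|^2\le C^2q$. Therefore
$c\|v_1\|\le\|Y^*v\|+\|Y^*v_2\|\le(1+C)\sqrt q$. Together with $v^*Lv\le q$, this
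proves \eqref{eq:reg}. For $G$ use \S\ref{ssec:gauss}.
\end{proof}

We now smooth $h_k$. For $0<\eta\le1$ let $\varphi(u)=(1+e^{-u/\eta})^{-1}$ and
$g=\varphi'$. Define the smooth function $\Phi$ of $\cH$ by
\[
\tr\varphi(\cH-\Phi)=k-\tfrac12,\qquad\text{and put}\quad
\rho=\frac{g(\cH-\Phi)}{\tr g(\cH-\Phi)}.
\]
We write $\Phi(Y)$ for its value at $\cH(Y)$. Subscripts $i,j,l$ refer to an
orthonormal eigenbasis $(u_i)$ of $\cH$. Let $\rho_i$ be the eigenvalues of $\rho$ and
$r_{ij}=(|h_i-h_j|+\eta)^{-1}$. Primes denote derivatives along $\cH+sV$, with $V$
Hermitian.

\begin{lemma}\label{lem:fermi}
We have $|\Phi-h_k|\le C\eta\log n$, $\rho_i\le4e^{-|h_i-\Phi|/\eta}$ and
$\Phi'=\tr\rho V$. Let $W=V-\Phi'I$ and $\varpi=\sum_i\rho_i|W_{ii}|$. Then
$\Phi''=\sum_{i,j}c_{ij}|W_{ij}|^2$, where $c_{ij}=c_{ji}$ does not depend on $V$ and
$|c_{ij}|\le C(\rho_i+\rho_j)r_{ij}$. Moreover, for fixed $P\ge0$,
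\begin{align}
|\Phi'''|&\le C\sum_{i,j,l}\rho_ir_{ij}r_{il}|W_{ij}W_{jl}W_{li}|+C\eta^{-1}\varpi|\Phi''|,\label{eq:third}\\
|(\tr\rho P)'|&\le C\sum_{i,j}\rho_ir_{ij}|W_{ij}P_{ij}|+C\eta^{-1}\varpi\tr\rho P.\label{eq:rhoP}
\end{align}
In particular, let $V=\Pi V\Pi$ with $\|V\|\le1$, where $\Pi$ is a projection of rank two,
and let $\omega=\tr\rho\Pi$. Then
\begin{equation}\label{eq:crude}
|\Phi^{(m)}|\le C\eta^{1-m}\omega\quad(m=1,2,3),\qquad|\omega'|\le C\omega/\eta.
\end{equation}
\end{lemma}

\begin{proof}
The definition of $\Phi$ gives
$k\varphi(h_k-\Phi)\le k-\frac12\le k-1+\sum_{i\ge k}e^{(h_i-\Phi)/\eta}$. Hence
\[
-\eta\log(2k)\le\Phi-h_k\le\eta\log\Big(2\sum_{i\ge k}e^{(h_i-h_k)/\eta}\Big).
\]
Let $\ell_1\le\ell_2\le\cdots$ be the eigenvalues of $L$. By interlacing, $h_k\ge-1$ and
$h_{n+j}\le-\ell_j(1+\ell_j)^{-2/3}$. So the last sum is at most
$n+C\sum_j(1+\ell_j)^{-1}\le Cn$, by \eqref{eq:trace}. This proves the first bound.

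The numbers $\varphi_i=\varphi(h_i-\Phi)$ sum to a half-integer, so
$\sum_i\min(\varphi_i,1-\varphi_i)\ge1/2$. As $\eta g=\varphi(1-\varphi)$, we get
$\eta\tr g(\cH-\Phi)\ge1/4$, which gives the bound on $\rho_i$.

Write $g_i,g_{ij},g_{ijl}$ for the values and divided differences of $g$ at the points
$h_i-\Phi$. We have $|g^{(m)}|\le C\eta^{-m}g$ for $m\le2$, and
$g(u+v)\le e^{|v|/\eta}g(u)$. For points within distance $\eta$ of each other, use the
mean value theorem. Otherwise use the recursive definition, dividing by the largest
distance. This gives
\[
|g_{ij}|\le C(g_i+g_j)r_{ij},\qquad
|g_{ijl}|\le C(g_ir_{ij}r_{il}+g_jr_{ij}r_{jl}+g_lr_{il}r_{jl}).
\]
Differentiating the equation for $\Phi$ three times yields $\sum_ig_iW_{ii}=0$ and
\[
\Phi''\sum_ig_i=\sum_{i,j}g_{ij}|W_{ij}|^2,\qquad
\Phi'''\sum_ig_i=2\sum_{i,j,l}g_{ijl}W_{ij}W_{jl}W_{li}-3\Phi''\sum_ig_{ii}W_{ii}.
\]
Also $(\tr g(\cH-\Phi)P)'=\sum_{i,j}g_{ij}W_{ij}P_{ji}$. These identities prove all the
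claims up to \eqref{eq:rhoP}.

For \eqref{eq:crude}, put $\pi_i=\|\Pi u_i\|$. Then $|\Phi'|\le\omega$, and both $|W_{ij}|$
and $|\Pi_{ij}|$ are at most $\bar W_{ij}=\pi_i\pi_j+\omega\de_{ij}$. As a matrix,
$0\le\bar W\le3I$. So $\sum_i\rho_i(\bar W^m)_{ii}\le2\cdot3^{m-1}\omega$. It remains to
use $r_{ij}\le1/\eta$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Take either choice of $M$.
\begin{enumerate}
\item Let $B$ be nonrandom. Let $\widehat G$ have i.i.d.\ centered Gaussian entries of
variance $1/n$, with any covariance between their real and imaginary parts. Then
$|\E\Phi(\widehat G+B)-\E\Phi(G+B)|\le C/(n\eta)$, and w.h.p.
\[
|h_k(\widehat G+B)-\E h_k(G+B)|\le C\sqrt{\log n/n}.
\]
\item Let $h^{(1)}$ refer to the Gaussian model with population $T\otimes I_2$ and $2n$
observations. For $k'\in\{2k-1,2k\}$,
$|\E h_k(G)-\E h^{(1)}_{k'}|\le C\sqrt{\log n/n}$.
\end{enumerate}
\end{lemma}

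\begin{proof}
Let $Y_0,Y_1$ be independent centered Gaussian matrices, and interpolate along
$\sqrt s\,Y_1+\sqrt{1-s}\,Y_0$. The $s$-derivative of $\E\Phi$ is half the expected
difference between the values of $\Phi''$ in the directions $V(Y_1)$ and $V(Y_0)$. Here
$V(Y)=\cH(Y)-\cH(0)$ is evaluated at independent copies. Split $u_i=(u_i',\zeta_i)$ into
its two blocks and let $\xi_i=Mu_i'$. Then
\[
V(Y)_{ij}=\xi_i^*Y\zeta_j+\zeta_i^*Y^*\xi_j,\qquad
\sum_j\xi_j\xi_j^*\le I,\qquad\sum_j\zeta_j\zeta_j^*=I.
\]
For the ensembles below, each $W_{ii}$ has second moment $O(1/n)$. By
Lemma~\ref{lem:fermi}, the derivative is therefore $O(1/(n\eta))$ provided that, for each
$i$ and with the eigenbasis held fixed,
\begin{equation}\label{eq:mismatch}
\sum_j\big|\E|V(Y_1)_{ij}|^2-\E|V(Y_0)_{ij}|^2\big|\le C/n.
\end{equation}

(i) For $Y_1=\widehat G$ and $Y_0=G$, the $j$-th difference is at most
$\frac2n|\xi_i^T\xi_j|\,|\zeta_i^T\zeta_j|$. The Cauchy--Schwarz inequality gives
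\eqref{eq:mismatch}, hence the first claim. For the second, take $\eta=(n\log n)^{-1/2}$
and apply Gaussian concentration to the Lipschitz function $h_k$.

(ii) By unitary invariance we may take $T$ diagonal. Write $G=G_1+iG_2$ and
\[
Y_1=\begin{pmatrix}G_1&-G_2\\G_2&G_1\end{pmatrix},\qquad
\Omega=\begin{pmatrix}0&-I\\I&0\end{pmatrix},
\]
with $\Omega$ of size $2p$ or $2n$ as needed. In the doubled model, $\cH(Y_1)$ has the
eigenvalues of the original $\cH(G)$, each twice. So its eigenvalue of rank $k'$ is $h_k(G)$.

Let $Y_0$ be $2p\times2n$ with i.i.d.\ real $N(0,1/(2n))$ entries. Then $Y_1$ has the law of
$(Y_0+\Omega Y_0\Omega^T)/\sqrt2$. Thus, for real vectors,
\[
\E(\xi^TY_1\zeta)(\xi'^TY_1\zeta')-\E(\xi^TY_0\zeta)(\xi'^TY_0\zeta')
=\frac1{2n}(\xi^T\Omega\xi')(\zeta^T\Omega\zeta').
\]
The interpolating matrices are real, so the $u_i$ can be taken real, and then
$\xi_i^T\Omega\xi_i=0$. The $j$-th difference in \eqref{eq:mismatch} is therefore
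$\frac1n(\xi_i^T\Omega\xi_j)(\zeta_j^T\Omega\zeta_i)$, and Cauchy--Schwarz applies again.
Finally, (i) replaces $Y_0$ by a circular Gaussian matrix. The total error is
$C/(n\eta)+C\eta\log n$, and we take $\eta=(n\log n)^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:lind}
Let $M=J_x^{1/3}$, let $B$ be nonrandom, and assume (a) and \eqref{eq:K}. Then w.h.p.
\[
|h_k(X+B)-\E h_k(G+B)|\le C(Kn^{-1/2}\log^2n)^{1/3}.
\]
\end{lemma}

\begin{proof}
Let $\eta^3=Kn^{-1/2}/\log n$, so that $K/(\eta\sqrt n)\to0$. Let $\widehat G$ be Gaussian,
with entries whose real and imaginary parts have the same covariance as those of $X$. Put
$\Phi_0=\E\Phi(\widehat G+B)$ and, for a large constant $A_0$,
\[
\Xi(Y)=\varphi\big(\pm(\Phi(Y+B)-\Phi_0)-A_0\eta\log n\big).
\]
Gaussian concentration gives $\E\Xi(\widehat G)\le Cn^{-A_0}$, because $n\eta^2\ge1$.

Let $X_s$ have i.i.d.\ entries, each drawn from the entry law of $X$ with probability $s$ and
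from that of $\widehat G$ otherwise. Let $X_s^{ab,\zeta}$ be $X_s$ with the entry $(a,b)$ set
to $\zeta$. If $\zeta_1,\zeta_0$ have these two laws and are independent of $X_s$, then
\begin{equation}\label{eq:bern}
\frac d{ds}\E\Xi(X_s)=\sum_{a,b}\E\big[\Xi(X_s^{ab,\zeta_1})-\Xi(X_s^{ab,\zeta_0})\big].
\end{equation}
Expand at $\zeta=0$. The terms of order at most two cancel.

Changing the entry by $\zeta$ perturbs $\cH$ by a matrix of norm $\nu_a|\zeta|$, where
$\nu_a=\|Me_a\|\le1$. This matrix is supported on the span of $(Me_a,0)$ and $(0,e_b)$. Let
$\omega_{ab}$ be the corresponding $\omega$. In a unit direction, \eqref{eq:crude} gives
$|\Xi'''|\le C\eta^{-3}\omega_{ab}\Xi$ and $|(\log\omega_{ab}\Xi)'|\le C/\eta$. The Taylor
remainder is thus at most
\[
C\eta^{-3}\nu_a^3\,|\zeta|^3e^{C|\zeta|/\eta}\,(\omega_{ab}\Xi)(X_s^{ab,0}).
\]
For both laws, $\E|\zeta|^3e^{C|\zeta|/\eta}\le CKn^{-3/2}$. The entry $(a,b)$ is independent of
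the others, and is at most $\eta$ in modulus with probability at least $1/2$. Hence
$\E(\omega_{ab}\Xi)(X_s^{ab,0})\le C\E(\omega_{ab}\Xi)(X_s)$.

Jensen's inequality gives $\nu_a^3\le(M^3)_{aa}=(J_x)_{aa}$. Using $\sum_aMe_ae_a^*M\le I$ and
$\tr\rho=1$, we get
\[
\sum_{a,b}\nu_a^3\omega_{ab}\le n+\tr J_x\le4n.
\]
So \eqref{eq:bern} is at most $CKn^{-1/2}\eta^{-3}\E\Xi(X_s)=C\log n\,\E\Xi(X_s)$, and
$\E\Xi(X)\le Cn^{C-A_0}$. Therefore $|\Phi(X+B)-\Phi_0|\le A_0\eta\log n$ w.h.p. We conclude
by Lemmas~\ref{lem:fermi} and \ref{lem:gauss}(i).
\end{proof}

\begin{lemma}\label{lem:sharp}
Let $M=I$. Under the assumptions of Theorem~\ref{thm:rate}(iii), let $k\le(1-\ep)n$ and
$|x/\ga_k-1|\le n^{-1/4}$. Then w.h.p.\ $|h_k(X)-\E h_k(G)|\le n^{-1/2}(\log n)^{c}$, with $c$
absolute.
\end{lemma}

\begin{proof}
Take $\eta=n^{-1/2}(\log n)^{A_1}$ with $A_1$ large, and use $\Xi$ and \eqref{eq:bern} with
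$B=0$. Write $f\prec f'$ if $f\le C(\log n)^cf'$, with $c$ absolute and independent of $A_1$.
Fix $s$ and put $Y=X_s$. Let $\cX_{ab}$ be the set of matrices $Y^{ab,\zeta}$ with
$|\zeta|\le n^{-1/2}\log n$. W.h.p.\ $Y\in\cX_{ab}$ for all $a,b$. As indices of $\cH$, the
letter $a$ refers to the first block and $b$ to the second.

\smallskip\noindent\emph{Step 1: resolvent bounds.}
For $z=E+iy$ let $R=(\cH(Y)-z)^{-1}$, and let $R^\circ$ be the resolvent at any
$Y^\circ\in\cX_{ab}$. Put $m_1=\frac1n\sum_aR_{aa}$, $m_2=\frac1n\sum_bR_{bb}$ and
$\mu_l=y+\im m_l$. We claim that w.h.p., for all $|E|\le c$, $\eta\le y\le1$, $a$, $b$ and
$Y^\circ$,
\begin{equation}\label{eq:apriori}
\im R^\circ_{aa}\le C/\mu_2,\qquad\im R^\circ_{bb}\le C\mu_2,\qquad\mu_1\le C\mu_2\le C'.
\end{equation}
By Lipschitz continuity it suffices to treat $z$ in a net of polynomial size.

Let $R^{(b)}$ be the resolvent of the minor without the index $b$, and let $\mathbf x$ be column
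$b$ of $Y$, padded with zeros. Then $-1/R_{bb}=1+z+\mathbf x^*R^{(b)}\mathbf x$. Removing an
index changes $m_1$ and $m_2$ by at most $1/(ny)=o(y)$. From \eqref{eq:HW} and
$RR^*=\im R/y$, applied to the minor, we get
\[
\mathbf x^*R^{(b)}\mathbf x=m_1+O\big(\log n\sqrt{\mu_1/(ny)}\big)+o(y)=m_1+o(\mu_1).
\]
In particular $\|R^{(b)}\mathbf x\|^2=\|R^{(b)*}\mathbf x\|^2\le2\mu_1/y$. So changing one entry
of $\mathbf x$ by $O(n^{-1/2}\log n)=o(y)$ adds only $o(\mu_1)$. It follows that
$\im R^\circ_{bb}=(1+o(1))\mu_1/|1+z+m_1|^2$ for every $b$ and $Y^\circ$, including $Y^\circ=Y$.
Hence $\im R^\circ_{bb}\le2\im m_2$ and $\im m_2\le2/\mu_1$.

For an index $a$, we have $\im(-1/R_{aa})=y+\|Z(\mathbf h+\mathbf x)\|^2$. Here
$Z=(\im R^{(a)})^{1/2}$, the vector $\mathbf h$ is the nonrandom part of column $a$ of $\cH$ off
the diagonal, and $\mathbf x$ is its random part. Note that $\|Z\|^2\le1/y$. By \eqref{eq:HW},
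$\|Z\mathbf x\|^2=\im m_2+o(\mu_2)$ and $2|\mathbf h^*Z^2\mathbf x|\le\|Z\mathbf h\|^2+o(y)$.
Changing one entry moves $Z\mathbf x$ by $o(\sqrt y)$. Therefore $|R^\circ_{aa}|\le3/\mu_2$.

It remains to compare $\mu_1$ and $\mu_2$. Apply Theorem~\ref{thm:rate}(ii) to $Y$ with the
populations $I$, $J_x$ and the projection onto $\mathcal S$. With Lemma~\ref{lem:reg} and
\eqref{eq:lower}, this shows that w.h.p.\ $\|Y\|\le C$ and $I\le C(YY^*+L)$. An eigenvector
$(v,\zeta)$ of $\cH(Y)$ with eigenvalue $h$ satisfies
\[
Y^*v=(1+h)\zeta,\qquad v^*Lv=(1+h)\|\zeta\|^2-h\|v\|^2.
\]
So $\|v\|$ and $\|\zeta\|$ are comparable if $|h|\le2c$ and $c$ is small. The other eigenvalues
contribute $O(y)$ to $\im m_1$ and $\im m_2$. Thus $\mu_1$ and $\mu_2$ are comparable. Since
$\im m_2\le2/\mu_1$, both are bounded, and \eqref{eq:apriori} follows.

\smallskip\noindent\emph{Step 2: weighted sums.}
By Theorem~\ref{thm:rate}(ii), $\la_k(Y)/x=1+o(1)$ w.h.p. Then \eqref{eq:inertia} gives
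$d_k(Y)=o(1)$, and so $\Phi=o(1)$ on all the sets $\cX_{ab}$. With $y$ running over the values
$2^m\eta\le1$, $m\ge0$, define
\[
\al_a=1+\sum_y\im R_{aa}(\Phi(Y)+iy).
\]
Then $\al_a\le C/\eta$. By \eqref{eq:apriori}, $\sum_a(\im R_{aa})^2\le Cn\mu_1/\mu_2\le Cn$ for
each $y$. Hence $\sum_a\al_a^2\prec n$.

Now work at $Y^\circ\in\cX_{ab}$. Put $a_j=|u_j(a)|$, $b_j=|u_j(b)|$ and
$r_j=(|h_j-\Phi|+\eta)^{-1}$. We have $r_j\le C+C\sum_yy/((h_j-\Phi)^2+y^2)$. Also
$|\Phi(Y^\circ)-\Phi(Y)|\le\eta$, and the resolvent identity gives
$\im R^\circ_{aa}\le4(\im R_{aa}+\im R_{bb})$. So \eqref{eq:apriori} and the Cauchy--Schwarz
inequality, applied for each $y$, give
\begin{equation}\label{eq:sums}
\sum_jr_ja_j^2\prec\al_a,\qquad\sum_jr_jb_j^2\prec1,\qquad\sum_jr_ja_jb_j\prec1.
\end{equation}

\smallskip\noindent\emph{Step 3: derivatives.}
Let $\rho_a,\rho_b$ be the diagonal entries of $\rho$ at $a$ and $b$, and let
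$\sigma=\sqrt{\rho_a\rho_b}$. For a unit direction in the entry $(a,b)$, we have
$|\Phi'|\le2\sigma$, $\varpi\le4\sigma$ and $|W_{ij}|\le a_ib_j+b_ia_j+2\sigma\de_{ij}$. If
$|h_i-\Phi|\le\eta\log^2n$, then $r_{ij}\prec r_j$ for all $j$. The other indices $i$ have
$\rho_i\le4e^{-\log^2n}$ and contribute $O(n^{-10})$ to the bounds of Lemma~\ref{lem:fermi}. Up to
this error, expanding the products and using \eqref{eq:sums} gives
\begin{gather*}
|\Phi''|\prec U:=\rho_a+\al_a\rho_b+\sigma^2/\eta,\qquad
|\Phi'''|\prec\rho_a+\al_a\rho_b+\al_a\sigma+\sigma U/\eta,\\
|\rho_a'|\prec\rho_a/\eta+\al_a\sigma,\qquad|\rho_b'|\prec\rho_b/\eta+\sigma.
\end{gather*}
In the bound on $\Phi'''$, the last term collects the final term of \eqref{eq:third} and the products
that contain a Kronecker symbol. In any other product, the three indices carry either $ab,ab,ab$ or a
permutation of $a^2,b^2,ab$. These give the first three terms.

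Put $Q_{ab}=n^{-1}+\rho_a+\al_a^2\rho_b+\sigma^2/\eta^2$, where $\al_a$ is held fixed. We have
$\al_a\sigma\le Q_{ab}$, $\sigma U/\eta\le CQ_{ab}$ and $\al_a\le C/\eta$. Hence, on $\cX_{ab}$,
\[
|\Xi'''|\le\frac{C\Xi}\eta\Big(|\Phi'''|+\frac{|\Phi'\Phi''|}\eta+\frac{|\Phi'|^3}{\eta^2}\Big)
\prec\frac{\Xi Q_{ab}}\eta,\qquad|Q_{ab}'|\prec\frac{Q_{ab}}\eta.
\]
For large $A_1$, the product $\Xi Q_{ab}$ therefore varies by a bounded factor on $\cX_{ab}$. At $Y$
itself, $\tr\rho=1$ gives
\[
\sum_{a,b}Q_{ab}\le p+n+\sum_a\al_a^2+\eta^{-2}\prec n.
\]
On the exceptional events, and when $|\zeta_0|$ or $|\zeta_1|$ exceeds $n^{-1/2}\log n$, we use
$|\Xi'''|\le C\eta^{-3}$. Then, for any $q$, \eqref{eq:bern} is at most
\[
C(\log n)^c\,n^{-1/2}\eta^{-1}\,\E\Xi(X_s)+n^{-q}\le\E\Xi(X_s)+n^{-q}.
\]
Gronwall's inequality gives $\E\Xi(X)\le Cn^{-A_0}+Cn^{-q}$, and we conclude as in
Lemma~\ref{lem:lind}.
\end{proof}

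\begin{thebibliography}{99}\small
\bibitem{BS99} Z. D. Bai and J. W. Silverstein. Exact separation of eigenvalues of large dimensional sample covariance matrices. \emph{Ann. Probab.} 27, 1999.
\bibitem{BSbook} Z. D. Bai and J. W. Silverstein. \emph{Spectral Analysis of Large Dimensional Random Matrices}. Springer, 2nd edition, 2010.
\bibitem{BSY} Z. D. Bai, J. W. Silverstein and Y. Q. Yin. A note on the largest eigenvalue of a large dimensional sample covariance matrix. \emph{J. Multivariate Anal.} 26, 1988.
\bibitem{BY} Z. D. Bai and J.-F. Yao. Limit theorems for sample eigenvalues in a generalized spiked population model. arXiv:0806.1141. See also \emph{J. Multivariate Anal.} 106, 2012.
\bibitem{BBP} J. Baik, G. Ben Arous and S. P\'ech\'e. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} 33, 2005.
\bibitem{BaikS} J. Baik and J. W. Silverstein. Eigenvalues of large sample covariance matrices of spiked population models. \emph{J. Multivariate Anal.} 97, 2006.
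\bibitem{BBvH} A. S. Bandeira, M. T. Boedihardjo and R. van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234, 2023.
\bibitem{BSh} D. Barzilai and O. Shamir. Simple relative deviation bounds for covariance and Gram matrices. arXiv:2410.05754.
\bibitem{BBPo} G. Biroli, J.-P. Bouchaud and M. Potters. On the top eigenvalue of heavy-tailed random matrices. arXiv:cond-mat/0609070.
\bibitem{BvH} T. Brailovskaya and R. van Handel. Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} 34, 2024.
\bibitem{CHP} T. T. Cai, X. Han and G. Pan. Limiting laws for divergent spiked eigenvalues and largest nonspiked eigenvalue of sample covariance matrices. \emph{Ann. Statist.} 48, 2020.
\bibitem{DS} K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces I}, 2001.
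\bibitem{Ding} X. Ding. Spiked sample covariance matrices with possibly multiple bulk components. arXiv:1708.06296.
\bibitem{FMPW} Z. Fan, R. Ma, E. Paquette and Z. Wang. Anisotropic local law for non-separable sample covariance matrices. arXiv:2602.17960.
\bibitem{GT} F. Guerra and F. L. Toninelli. The thermodynamic limit in mean field spin glass models. \emph{Comm. Math. Phys.} 230, 2002.
\bibitem{Han} Y. Han. Deformed Fr\'echet law for Wigner and sample covariance matrices with tail in crossover regime. arXiv:2402.05590.
\bibitem{JB} D. Jiang and Z. D. Bai. Generalized four moment theorem and an application to CLT for spiked eigenvalues of large-dimensional covariance matrices. arXiv:1808.05362.
\bibitem{JW} M. Jirak and M. Wahl. Relative perturbation bounds with applications to empirical covariance operators. arXiv:1802.02869.
\bibitem{Joh} I. M. Johnstone. On the distribution of the largest eigenvalue in principal components analysis. \emph{Ann. Statist.} 29, 2001.
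\bibitem{KY} A. Knowles and J. Yin. Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} 169, 2017.
\bibitem{RebV} E. Rebrova and R. Vershynin. Norms of random matrices: local and global problems. \emph{Adv. Math.} 324, 2018.
\bibitem{Seo} W. Seo. Asymptotics of ultra-high-dimensional generalized spiked sample covariance matrix. arXiv:2604.26178.
\bibitem{Sil89} J. W. Silverstein. On the weak limit of the largest eigenvalue of a large dimensional sample covariance matrix. \emph{J. Multivariate Anal.} 30, 1989.
\bibitem{Sil95} J. W. Silverstein. Strong convergence of the empirical distribution of eigenvalues of large dimensional random matrices. \emph{J. Multivariate Anal.} 55, 1995.
\bibitem{SC} J. W. Silverstein and S.-I. Choi. Analysis of the limiting spectral distribution of large dimensional random matrices. \emph{J. Multivariate Anal.} 54, 1995.
\bibitem{Tik} K. Tikhomirov. The limit of the smallest singular value of random matrices with i.i.d.\ entries. \emph{Adv. Math.} 284, 2015.
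\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{ZZPZ} Z. Zhang, S. Zheng, G. Pan and P. Zhong. Asymptotic independence of spiked eigenvalues and linear spectral statistics for large sample covariance matrices. arXiv:2009.11010.
\end{thebibliography}

\end{document}
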